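\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\us}{{\mathcal U}}
\newcommand{\as}{{\mathcal A}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakst}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}

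\title[Generic well-posedness in brittle fracture]
{Generic well-posedness of quasi-static growth\\ of brittle fractures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness theorems for the Francfort--Marigo model of quasi-static brittle fracture, with no assumption on the path or on the regularity of the cracks. The load consists of a boundary displacement and an imposed strain, and varies in the energy space. In linearized elasticity and in anti-plane shear, in every dimension, a dense set of loads produces exactly one evolution. In anti-plane shear the loads with this property form a dense $G_\delta$ set. For each of them the evolution depends continuously on the data, and it is the limit of the whole family of discrete in time approximations and, in the plane, of discontinuous finite element approximations.
\end{abstract}

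\maketitle
{\small \tableofcontents}

\section{Introduction}

In this paper we study uniqueness and stability for the model of quasi-static growth of brittle fractures due to Francfort and Marigo \cite{FM}, in which the crack path is selected by minimizing the sum of an elastic and a surface energy. Let $\Om\subseteq\R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary. We treat two cases at the same time:
\begin{itemize}
\item[(A)] {\it anti-plane shear}: $u$ is scalar, $Eu:=\nabla u$ and $\M:=\R^N$;
\item[(E)] {\it linearized elasticity}: $u$ has values in $\R^N$, $Eu$ is its symmetrized gradient, and $\M$ is the space of symmetric matrices.
\end{itemize}
The elasticity tensor $\C(x)$ is a bounded, measurable, uniformly positive definite field of symmetric operators on $\M$. We endow $H:=L^2(\Om;\M)$ with the scalar product $\la f,h\ra:=\int_\Om\C f\cdot h\,dx$ and with the corresponding norm $\|\cdot\|$.

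We write $\hs$ for the $(N-1)$-dimensional Hausdorff measure. A {\it crack} is a countably rectifiable Borel set $\Ga\subseteq\Omb$ with $\hs(\Ga)<+\infty$. Inclusions and equalities between cracks are meant up to $\hs$-negligible sets. We denote by $\us$ the space of functions on $\R^N$ which vanish outside $\Om$ and are of class $GSBV^2$ in case (A), $GSBD^2$ in case (E). The jump set $J_u$ of $u\in\us$ thus records also the points where the boundary condition is violated. We fix an arbitrary initial crack $\Ga_0$, in which we include the traction free part of $\partial\Om$.

Suppose that the body is subject to a boundary displacement $g(t)$ of class $H^1(\Om)$ and to an imposed strain $e_0(t)\in H$. Imposed strains describe, for instance, thermal expansion and drying \cite{BMMS}. If the total displacement is $g(t)+u$, the elastic energy is $\|F(t)-Eu\|^2$, where $F:=e_0-Eg$. We call $F$ the {\it load}. The body is unloaded at time $0$, so the space of loads is
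$$
\ls:=\{F\in W^{1,1}([0,1];H)\,:\,F(0)=0\},\qquad \|F\|_\ls:=\int_0^1\|\dot F(t)\|\,dt .
$$
Given a crack $\Ga(t)$, let $u(t)$ minimize $\|F(t)-Eu\|$ among all $u\in\us$ with $J_u\subseteq\Ga(t)$; this determines $Eu(t)$. The map $t\to\Ga(t)$ is a {\it quasi-static evolution} if
\begin{itemize}
\item[(1)] $\Ga(t)$ contains $\Ga_0$ and increases with $t$;
\item[(2)] for all $t$ and all $v\in\us$
$$
\|F(t)-Eu(t)\|^2\le\|F(t)-Ev\|^2+\hs(J_v\sm\Ga(t));
$$
\item[(3)] for all $t$
$$
\|F(t)-Eu(t)\|^2+\hs(\Ga(t)\sm\Ga_0)=2\int_0^t\la F(s)-Eu(s),\dot F(s)\ra\,ds .
$$
\end{itemize}
At a time where the crack jumps, its value is not determined by these conditions. We therefore say that the evolution is {\it unique} if any two evolutions coincide for all $t$ outside a countable set.

The existence of evolutions was proved for planar cracks with a bounded number of components by Dal Maso and Toader \cite{DMT} and Chambolle \cite{Ch}. For general cracks it was proved by Francfort and Larsen \cite{FL} in case (A), by Dal Maso, Francfort and Toader \cite{DFT} in nonlinear elasticity, and by Friedrich and Solombrino \cite{FS} in case (E) with $N=2$. Giacomini and Ponsiglione \cite{GP} obtained evolutions as limits of a discontinuous finite element scheme. Results of the same kind hold for the Ambrosio--Tortorelli model \cite{G} and for eigenfracture \cite{DF}. In all these works the approximations converge along a subsequence, and the limit might depend on the subsequence.

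In fact uniqueness is false in general. In case (A) take $\C=I$, $\Om=]0,1[^2$, $g(t)=2tx_1$, $e_0=0$, and let $\Ga_0$ consist of the horizontal sides. By slicing, we obtain an evolution if we break the square at $t=\frac12$ along any vertical segment. The natural question is whether such examples are exceptional, that is, whether the model predicts the crack for most loads. The uniqueness theory for rate-independent systems \cite{MT,MR} does not help, since it rests on uniform convexity and smoothness of the energy. To our knowledge, no general uniqueness theorem is available when the crack path is free.

The main results of the paper are the following two theorems.

\begin{theorem}\label{dense}
In both cases {\rm (A)} and {\rm (E)}, and for every $N\ge2$, there is a dense set of loads $F\in\ls$ for which the quasi-static evolution exists and is unique. This set can be chosen so that the crack grows only by jumps, i.e., the distributional derivative of $t\to\hs(\Ga(t))$ is purely atomic.
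\end{theorem}

Given $\eta\ge0$, we call {\it $\eta$-evolution} a family of cracks which satisfies (1) and for which, after adding $\eta$ to the right hand sides, (2) holds and (3) holds with $\le$ in place of $=$. For example, incremental minimization with time step $\delta$ produces $\eta$-evolutions with $\eta\to0$ as $\delta\to0$.

\begin{theorem}\label{generic}
In case {\rm (A)}, for every $N\ge 2$, the set $\gs$ of the loads for which the quasi-static evolution exists and is unique is a dense $G_\delta$ subset of $\ls$.

Let $F\in\gs$, with evolution $\Ga$ and displacement $u$. Let $F_n\to F$ in $\ls$ and $\eta_n\to0$, and let $\Ga_n$ be any $\eta_n$-evolution for $F_n$, with displacement $u_n$. Then at every continuity point $t\in]0,1[$ of $\hs(\Ga(\cdot))$ the whole sequence satisfies
\begin{equation}\label{conv}
\nabla u_n(t)\to\nabla u(t)\ \text{ strongly in }H,\qquad
\hs\res\Ga_n(t)\weakst\hs\res\Ga(t).
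\end{equation}
\end{theorem}

In particular, for {\it every} boundary displacement $g$, the anti-plane problem is well posed in the sense of Hadamard for a residual set of imposed strains $e_0$. For $F\in\gs$ we also show that the finite element scheme of \cite{GP} converges without extraction of subsequences, whichever discrete minimizers are chosen (Theorem \ref{fem}).

Let us make clear the scope of these statements. Our perturbations are imposed strains which are small in $W^{1,1}([0,1];L^2)$. We claim nothing about perturbations of $g$ alone, or about stronger norms in space. In case (E) we prove density, but not that the set is residual. The only ingredient of Theorem \ref{generic} which is specific to case (A) is the transfer of jump in Lemma \ref{transfer}. Theorem \ref{dense} uses neither a transfer of jump nor any previous existence theorem for evolutions.

Generic uniqueness goes back to Orlicz's theorem on ordinary differential equations \cite{O}; for static free boundary problems see \cite{FY}. The passage from density to residuality follows this classical pattern. The difficulty lies in the density: the cracks are merely rectifiable and the process is irreversible, so that an ambiguity at one time affects all later times.

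We proceed in three steps. Firstly, we show that around an arbitrary crack, every equilibrated strain can be approximated in $L^2$ by strains for which a small extension of area $m$ releases an energy $o(m)$ (Proposition \ref{regular}). In classical terms, stress intensity factors can be cancelled at an arbitrarily small cost. If the load moves towards such a strain, the crack stays at rest until it makes a jump of definite size.

Secondly, we show that a small perturbation leaves exactly one candidate for this jump (Proposition \ref{select}). Differentiability of convex functions would only give uniqueness of the strain, which does not determine the crack. We use instead strains which oscillate in a thin layer around one of the candidates, and which act as a local decrease of the toughness.

Finally, we concatenate these steps. Infinitely many of them may accumulate at a finite time, where new ambiguities can appear. We exclude this by an ordering argument in the spirit of Brezis and Browder \cite{BB}. It works because a strain adapted to the limit crack is adapted, uniformly, to all the earlier ones.

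The paper is organized as follows. Section \ref{prel} contains the notation and the known results that we use. Theorem \ref{dense} is proved in Section \ref{constr} and Theorem \ref{generic} in Section \ref{wp}. The proofs of Propositions \ref{regular} and \ref{select} occupy Sections \ref{secreg} and \ref{secsel}. In Section \ref{secfem} we return to the finite element approximation.

\section{Preliminaries}\label{prel}

{\it Basic notation.}
We denote by $|A|$ the Lebesgue measure of $A\subseteq\R^N$, by $1_A$ its characteristic function, and by $B_r(A)$ its open $r$-neighborhood. We fix an open ball $B\supseteq\Omb$. Elements of $H$ are extended by zero outside $\Om$. A {\it rigid motion} is a constant in case (A), and an affine map with skew-symmetric gradient in case (E). For a measure $\nu$ on $\Omb$, $\|\nu\|_*$ is the supremum of $\int\varphi\,d\nu$ over all $1$-Lipschitz functions with $|\varphi|\le1$. This norm induces the weak$^*$ convergence on bounded sets.

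\vskip10pt
{\it Functions of bounded variation and deformation.}
We refer to \cite{AFP} and \cite{DM} for the spaces $GSBV$ and $GSBD$. The exponent $p$ in $GSBV^p$ and $GSBD^p$ means that $Eu\in L^p$ and $\hs(J_u)<+\infty$. We define $\us^p$ as $\us$, with $p$ in place of $2$. The following compactness theorem is due to Chambolle and Crismale.

\begin{theorem}\label{compact}
Let $1<p<\infty$, and let $u_n\in\us^p$ with $\|Eu_n\|_{L^p}+\hs(J_{u_n})$ bounded. There exist a subsequence, $u\in\us^p$, a Caccioppoli partition $(P_j)_{j\ge0}$ of $B$ with $B\sm\Om\subseteq P_0$, and rigid motions $a_n^j$ with $a_n^0=0$, such that
\begin{equation}\label{arrow}
u_n-a_n^j\to u\ \text{ a.e. in }P_j,\qquad |a_n^i-a_n^j|\to\infty\ \text{ a.e. for }i\ne j,\qquad Eu_n\weak Eu\ \text{ in }L^p.
\end{equation}
Moreover, if $\hs\res J_{u_n}\le\nu_n$ and $\nu_n\weakst\nu$, then $\hs\res J_u\le\nu$.
\end{theorem}

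In case (E) this is \cite[Theorem 1.1]{CC} applied in $B$. Only one $P_j$ can meet $B\sm\Om$, where $u_n=0$, and this allows the normalization of $P_0$. The cited theorem gives $\hs(J_u\cup\bigcup_j(\partial^*P_j\cap B))\le\liminf_n\hs(J_{u_n})$. The last assertion follows by applying it in every smaller ball, since the sequence determines the partition, and determines $u$ up to a rigid motion on each piece. Case (A) follows by considering $(0,\dots,0,u_n(x))$ on $B\times]0,1[$; see also \cite{FeSt}. We write $u_n\leadsto u$ when the conclusions of the theorem hold with $p=2$.

We shall use the Korn--Poincar\'e inequality for functions with small jump set; see \cite[Theorem 1.1]{CCS} for case (E) and \cite[Theorem 4.14 and Remark 4.15]{AFP} for case (A).

\begin{theorem}\label{korn}
There is $C=C(N)$ such that, for every $u\in\us$ and every ball $B'$ of radius $r$, there exist a rigid motion $a$ and a set $\omega\subseteq B'$ with
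$$
|\omega|\le C\,\hs(J_u\cap B')^{\frac N{N-1}},\qquad
\|u-a\|_{L^2(B'\sm\omega)}\le Cr\|Eu\|_{L^2(B')}.
$$
\end{theorem}

The next result, used only in Section \ref{wp}, is a special case of the transfer of jump of Francfort and Larsen \cite[Theorem 2.1]{FL}.

\begin{theorem}\label{fl}
In case {\rm (A)}, for $l=1,\dots,k$ let $w_n^l\in\us$ converge to $w^l$ in $L^1$, with $\|w_n^l\|_\infty+\|\nabla w_n^l\|+\hs(J_{w_n^l})$ bounded. Let $v\in\us$ be bounded. Then, along a subsequence, there exist $v_n\in\us$ with $\nabla v_n\to\nabla v$ strongly in $H$ and
\begin{equation}\label{flineq}
\limsup_n\hs\Big(J_{v_n}\sm\Big(\Ga_0\cup\bigcup_lJ_{w_n^l}\Big)\Big)\le
\hs\Big(J_{v}\sm\Big(\Ga_0\cup\bigcup_lJ_{w^l}\Big)\Big).
\end{equation}
\end{theorem}

\vskip10pt
{\it Cracks and projections.}
For a crack $K$ we consider the linear space
$$
V(K):=\{Eu\,:\,u\in\us,\ J_u\subseteq K\}\subseteq H.
$$

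\begin{lemma}\label{closure}
Let $K_n\supseteq\Ga$ be cracks with $\hs\res(K_n\sm\Ga)\weakst\nu$, and let $z_n\in V(K_n)$ with $z_n\weak z$ in $H$. Then $z\in V(K)$ for some crack $K\supseteq\Ga$ with $\hs\res(K\sm\Ga)\le\nu$.
\end{lemma}

\begin{proof}
By Theorem \ref{compact}, $z=Eu$ with $\hs\res J_u\le\hs\res\Ga+\nu$. We take $K:=\Ga\cup J_u$.
\end{proof}

In particular $V(K)$ is closed, and $V(\bigcap_nK_n)=\bigcap_nV(K_n)$ for a decreasing sequence of cracks. Let $\Pi_K$ be the orthogonal projection onto $V(K)$, and let $Q_K:=I-\Pi_K$. Then
\begin{equation}\label{dual}
\|\Pi_Kf\|^2=\max_{z\in V(K)}\big(2\la f,z\ra-\|z\|^2\big).
\end{equation}
If $\Ga(t)$ is increasing, the monotone family $t\to\Pi_{\Ga(t)}$ is strongly continuous outside a countable set. In particular the integral in (3) makes sense.

\vskip10pt
{\it Stable cracks.}
For $\Ga\subseteq K$ the operator $\Pi_K-\Pi_\Ga=\Pi_KQ_\Ga$ is an orthogonal projection. The energy released under the load $f\in H$ in passing from $\Ga$ to $K$ is
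$\|Q_\Ga f\|^2-\|Q_Kf\|^2=\|(\Pi_K-\Pi_\Ga)f\|^2$.
We say that $\Ga$ is {\it stable} under $f$ if this quantity is at most $\hs(K\sm\Ga)$ for all $K\supseteq\Ga$. We say that it is {\it strictly stable} if the inequality is strict for $K\neq\Ga$. Since $Eu(t)=\Pi_{\Ga(t)}F(t)$, condition (2) says that $\Ga(t)$ is stable under $F(t)$, and (3) reads
\begin{equation}\label{balance}
\|Q_{\Ga(t)}F(t)\|^2+\hs(\Ga(t)\sm\Ga_0)=2\int_0^t\la Q_{\Ga(s)}F(s),\dot F(s)\ra\,ds.
\end{equation}
We call the left hand side the {\it total energy}. The same definitions apply on any interval $[0,T]$.

For $m\in]0,+\infty]$ we set
$$
[f]_{\Ga,m}:=\sup\left\{\frac{\|(\Pi_K-\Pi_\Ga)f\|}{\hs(K\sm\Ga)^{1/2}}\,:\,K\supseteq\Ga,\ 0<\hs(K\sm\Ga)\le m\right\},\qquad [f]_\Ga:=[f]_{\Ga,\infty}.
$$
These are lower semicontinuous seminorms on $H$, with values in $[0,+\infty]$, which vanish on $V(\Ga)$. We have $[f]_\Ga\le\max\{[f]_{\Ga,m},m^{-1/2}\|f\|\}$. The crack $\Ga$ is stable under $f$ if and only if $[f]_\Ga\le1$, and it is strictly stable if $[f]_\Ga<1$. Moreover
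\begin{equation}\label{mono}
\Ga'\subseteq\Ga,\quad\rho\perp V(\Ga)\quad\Longrightarrow\quad[\rho]_{\Ga',m}\le[\rho]_{\Ga,m}.
\end{equation}
Indeed, for $K\supseteq\Ga'$ we have $\|\Pi_K\rho\|\le\|\Pi_{K\cup\Ga}\rho\|$ and $\hs(K\sm\Ga)\le\hs(K\sm\Ga')$.

\begin{lemma}\label{incr}
Let the cracks $\Ga_n$ increase to a crack $\Ga$, let $f_n\to f$ in $H$, and assume $[f_n]^2_{\Ga_n}\le\mu$. Then $[f]_\Ga^2\le\mu$ and $Q_{\Ga_n}f_n\to Q_\Ga f$.
\end{lemma}

\begin{proof}
For $K\supseteq\Ga$ we have
$\|(\Pi_K-\Pi_\Ga)f_n\|^2\le\|(\Pi_K-\Pi_{\Ga_n})f_n\|^2\le\mu\hs(K\sm\Ga_n)$.
The first assertion follows by passing to the limit. The second follows from the last inequality with $K=\Ga$.
\end{proof}

\section{Construction of loads with a unique evolution}\label{constr}

In this section we prove Theorem \ref{dense}. We rely on two static results, whose proofs are given in Sections \ref{secreg} and \ref{secsel}.

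Let $\Ga$ be a crack. We say that $\rho\in H$ is {\it regular for $\Ga$} if $\rho\perp V(\Ga)$ and $[\rho]_{\Ga,m}\to0$ as $m\to0$.

\begin{proposition}\label{regular}
For every crack $\Ga$, the strains which are regular for $\Ga$ are dense in $V(\Ga)^\perp$.
\end{proposition}

The space $X(\Ga):=\{f\in H:[f]_\Ga<+\infty\}$ is complete for the norm $\|f\|+[f]_\Ga$. For $0<m<+\infty$,
$$
X_m(\Ga):=\{f\in X(\Ga)\,:\,[f]_{\Ga,m}<[f]_\Ga\}
$$
is an open cone in $X(\Ga)$. A crack $K\supseteq\Ga$ with $K\ne\Ga$ is {\it critical} for $f$ if it attains the supremum defining $[f]_\Ga$. If $f\in X_m(\Ga)$, every critical crack satisfies $\hs(K\sm\Ga)>m$.

\begin{proposition}\label{select}
The elements of $X_m(\Ga)$ which have exactly one critical crack are dense in $X_m(\Ga)$ for the norm of $X(\Ga)$.
\end{proposition}

We begin with two lemmas which determine all the evolutions along certain segments. We set $\Ga(t+):=\bigcap_n\Ga(t+1/n)$. By Lemma \ref{closure}, $\Pi_{\Ga(s)}\to\Pi_{\Ga(t+)}$ strongly as $s\searrow t$. Since the total energy is continuous, $\Ga(t)$ and $\Ga(t+)$ have the same total energy at time $t$.

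\begin{lemma}\label{rest}
Let $\Ga(\cdot)$ be an evolution for a load $G$ which is affine on $[t_0,t_1]$, and let $\Ga$ be either $\Ga(t_0)$ or $\Ga(t_0+)$.
\begin{itemize}
\item[(a)] If $[G(t_0)]_{\Ga,m}<1$ and $[G(t_1)]_{\Ga,m}<1$ for some $m\in]0,+\infty]$, then $\Ga(t)=\Ga$ for every $t\in]t_0,t_1]$ such that $\hs(\Ga(t)\sm\Ga)\le m$.
\item[(b)] If $\Ga$ is strictly stable under $G(t_0)$, and $Q_\Ga G(t_1)=(1-\tau)Q_\Ga G(t_0)$ with $0<\tau<1$, then $\Ga(t)=\Ga$ for every $t\in]t_0,t_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\alpha(t):=\hs(\Ga(t)\sm\Ga)$ and $P(t):=\Pi_{\Ga(t)}-\Pi_\Ga$. We subtract the identity $\frac d{dt}\|Q_\Ga G\|^2=2\la Q_\Ga G,\dot G\ra$ from the energy balance, and obtain for $t>t_0$
\begin{equation}\label{relative}
\alpha(t)-\|P(t)G(t)\|^2=-2\int_{t_0}^t\la P(s)G(s),P(s)\dot G(s)\ra\,ds.
\end{equation}

In case (a) there are $\theta<1$ and $C$ such that $[G]_{\Ga,m}\le\theta$ and $[\dot G]_{\Ga,m}\le C$ on the interval. As long as $\alpha(t)\le m$ we get $(1-\theta^2)\alpha(t)\le2C\int_{t_0}^t\alpha\,ds$. Hence $\alpha(t)=0$ by Gronwall's lemma.

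In case (b) we have $Q_\Ga G(t)=\beta(t)Q_\Ga G(t_0)$, where $\beta$ is positive and decreasing and $\beta(t_0)=1$. The function $R(t):=\|P(t)G(t_0)\|^2$ is nondecreasing, so \eqref{relative} gives
$$
\alpha(t)-\beta(t)^2R(t)=-\int_{t_0}^t(\beta^2)'R\,ds\le(1-\beta(t)^2)R(t).
$$
Thus $\alpha(t)\le R(t)$, and strict stability implies $\Ga(t)=\Ga$.
\end{proof}

\begin{lemma}\label{jump}
Let $f\in X_m(\Ga)$ have exactly one critical crack $K$, and assume $[f]_\Ga=1$. Let $\tau>0$ satisfy $[f]_{\Ga,m}+3\tau<1$. Let $G$ be affine on $[t_0,t_1]$ and on $[t_1,t_2]$, with
$$
[G(t_0)]_\Ga<1,\qquad G(t_1)=f,\qquad G(t_2)=f+\tau(Q_\Ga f-2Q_Kf).
$$
Then every evolution with $\Ga(t_0)=\Ga$ equals $\Ga$ on $[t_0,t_1[$ and $K$ on $]t_1,t_2]$, as long as it is defined. Conversely, the family equal to $\Ga$ on $[t_0,t_1]$ and to $K$ on $]t_1,t_2]$ satisfies stability and energy balance on $[t_0,t_2]$. Finally $[G(t_2)]_K<1$.
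\end{lemma}

\begin{proof}
If $L\supseteq K$ and $L\ne K$, then $L$ is not critical, so that
$$
\|(\Pi_L-\Pi_K)f\|^2=\|(\Pi_L-\Pi_\Ga)f\|^2-\hs(K\sm\Ga)<\hs(L\sm K).
$$
Hence $K$ is strictly stable under $f$. By \eqref{mono} we get $[Q_Kf]_\Ga\le1$, and so $[G(t_2)]_{\Ga,m}<1$. Notice also that
\begin{equation}\label{after}
Q_KG(t_2)=(1-\tau)Q_Kf,\qquad(\Pi_K-\Pi_\Ga)G(t_2)=(1+\tau)(\Pi_K-\Pi_\Ga)f.
\end{equation}
The first equality gives $[G(t_2)]_K<1$. It also gives the converse statement, because $\Ga$ and $K$ have the same total energy at $t_1$.

Let now $\Ga(\cdot)$ be an evolution with $\Ga(t_0)=\Ga$. By Lemma \ref{rest}(a) with $m=\infty$, it equals $\Ga$ on $[t_0,t_1[$. Suppose that it is defined beyond $t_1$. By continuity of the total energy, $\Ga(t_1+)$ is either $\Ga$ or a critical crack. In the first case Lemma \ref{rest}(a) gives $\Ga(t)=\Ga$ for $t>t_1$ close to $t_1$. This is impossible, since by the second equality in \eqref{after} $\Ga$ is not stable at these times. Hence $\Ga(t_1+)=K$, and we conclude by Lemma \ref{rest}(b).
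\end{proof}

Let $T\ge0$ and $G\in W^{1,1}([0,T];H)$ with $G(0)=0$. We say that $(T,G)$ is {\it determined} if there is an evolution $\Ga_G$ for $G$ on $[0,T]$ such that
\begin{itemize}
\item[(i)] for every $T'\le T$, every evolution for $G$ on $[0,T']$ coincides with $\Ga_G$ outside a countable subset of $[0,T[$;
\item[(ii)] $\Ga_G$ grows only by jumps;
\item[(iii)] $\Ga_G(T)$ is strictly stable under $G(T)$.
\end{itemize}
By (i), all the evolutions on $[0,T]$ have the same value at $T$. The pair with $T=0$ is determined. We say that $(T',G')$ {\it extends} $(T,G)$ if $T'\ge T$ and $G'=G$ on $[0,T]$.

\begin{lemma}\label{step}
Let $(T,G)$ be determined, and set $f:=G(T)$, $\Ga:=\Ga_G(T)$. Let $\rho\in H$ and $m\in]0,+\infty[$ satisfy $[\rho]_{\Ga,m}<1$. Given $s_0\in]0,1]$, let $s$ be the largest number in $[0,s_0]$ such that
$$
[f+s(\rho-f)]_\Ga\le1.
$$
Then for every $\eta>0$ there is a determined extension $(T',G')$ with
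$$
s\le T'-T\le s+\eta,\qquad\int_T^{T'}\|\dot G'(t)-(\rho-f)\|\,dt\le\eta,
$$
and such that $\hs(\Ga_{G'}(T')\sm\Ga)\ge m$ if $s<s_0$.
\end{lemma}

\begin{proof}
Both $f$ and $\rho$ belong to $X(\Ga)$. Set $\bar f:=f+s(\rho-f)$, and let $\tau>0$ be small. We move the load affinely from $f$ to $(1-\tau)f$ in time $\tau$, and then to $(1-\tau)\bar f$ in time $s$. By Lemma \ref{rest}(b) and (a), the only evolution along these two segments is the constant one. At the end $[(1-\tau)\bar f]_\Ga<1$. If $s=s_0$ we stop here.

If $s<s_0$, then $[\bar f]_\Ga=1$. For $s'\in]s,s_0]$, the load $f':=f+s'(\rho-f)$ satisfies
$$
[f']_{\Ga,m}\le1-s'+s'[\rho]_{\Ga,m}<1<[f']_\Ga ,
$$
so that $f'\in X_m(\Ga)$. We take $s'$ close to $s$, apply Proposition \ref{select} to $f'$, and normalize. This gives $\hat f\in X_m(\Ga)$ with exactly one critical crack $K$, with $[\hat f]_\Ga=1$ and $\|\hat f-\bar f\|\le\tau$. We now add the two segments of Lemma \ref{jump}, starting from $(1-\tau)\bar f$ and passing through $\hat f$. We give each of them duration $\tau$, and choose the parameter of that lemma smaller than $\tau$. The resulting pair is determined, and its final crack is $K$, with $\hs(K\sm\Ga)>m$.

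On the second segment the velocity is $(1-\tau)(\rho-f)$. The other segments have length and duration $O(\tau)$. The estimates follow for $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
It is enough to approximate a piecewise affine $F\in\ls$, which we extend by $F(1)$ for $t>1$. Fix $\eps>0$. For a determined pair we set
$$
p(T,G):=T+\arctan\hs(\Ga_G(T)\sm\Ga_0),
$$
and we say that the pair is {\it admissible} if
$$
\int_0^T\|\dot G-\dot F\|\,dt\le\eps\,p(T,G).
$$
If there is an admissible pair with $1<T\le3$, then the restriction of $G$ to $[0,1]$ has the required properties, and $\|G-F\|_\ls\le5\eps$. Let us assume by contradiction that there is none.

By \eqref{balance}, for admissible pairs with $T\le1$ we have
$$
\hs(\Ga_G(T)\sm\Ga_0)\le\Big(\int_0^T\|\dot G\|\,dt\Big)^2\le(\|F\|_\ls+3\eps)^2.
$$
Hence, if an extension of such a pair increases the area of the crack by at least $m$, it increases $p$ by at least a constant $c(m)>0$.

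We choose recursively admissible pairs $(T_n,G_n)$ with $T_n\le1$, starting from $T_1=0$. We require that $(T_{n+1},G_{n+1})$ extends $(T_n,G_n)$ and maximizes $p$ among such extensions up to an error $1/n$. The values $p_n:=p(T_n,G_n)$ increase to some $p_*$, and
\begin{equation}\label{maximal}
\text{every admissible extension of $(T_n,G_n)$ with $T\le3$ satisfies } p\le p_*+1/n.
\end{equation}
Set $f_n:=G_n(T_n)$, $\Ga_n:=\Ga_{G_n}(T_n)$, $T_*:=\lim_nT_n$ and $\Ga_*:=\bigcup_n\Ga_n$. The loads $G_n$ are restrictions of a single $G\in W^{1,1}([0,T_*];H)$, and $f_n\to f_*:=G(T_*)$. By Lemma \ref{incr}, $\Ga_*$ is stable under $f_*$ and
$$
\sigma_n:=Q_{\Ga_n}f_n\to\sigma_*:=Q_{\Ga_*}f_*.
$$
Therefore, if we glue the evolutions $\Ga_{G_n}$ and assign the value $\Ga_*$ at $T_*$, we obtain an evolution on $[0,T_*]$. It grows only by jumps. We distinguish two cases.

\smallskip
{\it Case 1: $\Ga_*$ is strictly stable under $f_*$.}
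Any evolution on $[0,T_*]$ equals $\Ga_n$ at $T_n$. Its value at $T_*$ thus contains $\Ga_*$ and has the same total energy, so it equals $\Ga_*$. Hence $(T_*,G)$ is determined and admissible, with $p(T_*,G)=p_*$.

Let $s_0\in]0,1]$ be such that $\dot F$ equals a constant $b\in H$ on $]T_*,T_*+2s_0[$. By Proposition \ref{regular} there is $\rho'$, regular for $\Ga_*$, with $\|\rho'-Q_{\Ga_*}(f_*+b)\|\le\eps/2$. Then $\rho:=\Pi_{\Ga_*}(f_*+b)+\rho'$ satisfies
$$
\|\rho-f_*-b\|\le\eps/2,\qquad[\rho]_{\Ga_*,m}<1\ \text{ for some }m>0.
$$
We apply Lemma \ref{step} with $\eta\le s_0$ and $\eta\le\frac\eps2\min\{s_0,c(m)\}$. The increment $\Delta p$ of $p$ is at least $T'-T_*$, and at least $\min\{s_0,c(m)\}$. Consequently
$$
\int_{T_*}^{T'}\|\dot G'-\dot F\|\,dt\le\eta+\frac\eps2(T'-T_*)\le\eps\,\Delta p.
$$
So $(T',G')$ is an admissible extension of every $(T_n,G_n)$, with $T'\le3$ and $p>p_*$. This contradicts \eqref{maximal}.

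\smallskip
{\it Case 2: there is $K\supseteq\Ga_*$ with $\|\Pi_K\sigma_*\|^2=\hs(K\sm\Ga_*)>0$.}
We approximate $2\sigma_*$ by means of Proposition \ref{regular}. We find $\rho'$, regular for $\Ga_*$, and $m>0$ such that
\begin{equation}\label{push}
\la\Pi_K\sigma_*,\rho'-\sigma_*\ra>0,\qquad[\rho']_{\Ga_*,m}<1.
\end{equation}
Set $\rho_n:=\Pi_{\Ga_n}f_n+\rho'$, so that $\rho_n-f_n=\rho'-\sigma_n$. By \eqref{mono} we have $[\rho_n]_{\Ga_n,m}<1$, with the same $m$ for all $n$. We apply Lemma \ref{step} to $(T_n,G_n)$ and $\rho_n$, with $s_0=1$ and $\eta=1/n$. We obtain numbers $s_n$ and extensions $(T_n',G_n')$. By the definition of $s_n$,
$$
\|\Pi_K(\sigma_n+s_n(\rho'-\sigma_n))\|^2\le\hs(K\sm\Ga_n).
$$
Every limit point $s$ of $(s_n)$ thus satisfies $\|\Pi_K\sigma_*+s\Pi_K(\rho'-\sigma_*)\|\le\|\Pi_K\sigma_*\|$. By \eqref{push} we get $s_n\to0$.

It follows that $T_n'-T_n\to0$ and $\int_{T_n}^{T_n'}\|\dot G_n'-\dot F\|\,dt\to0$. On the other hand $s_n<1$ for $n$ large, so that $p(T_n',G_n')\ge p_n+c(m)$. For $n$ large these extensions are therefore admissible, and they contradict \eqref{maximal}.
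\end{proof}

\section{The well-posedness result}\label{wp}

In this section we consider case (A) and prove Theorem \ref{generic}. We formulate the compactness argument so that it applies also to finite elements.

Let $\as_n\subseteq\us$ be sets containing $0$, and let $\mu\ge1$. We say that $(\as_n)$ has the {\it transfer property with constant $\mu$} if the following holds along every subsequence. Let $u_n^i\in\as_n$ satisfy $u_n^i\leadsto u^i$ for $i$ in a countable set. Let $K_n$ be cracks containing $\Ga_0$ and all the $J_{u_n^i}$, and set $K:=\Ga_0\cup\bigcup_iJ_{u^i}$. Then for all $f\in H$ and $v\in\us$
\begin{equation}\label{tp}
\limsup_n\inf_{w\in\as_n}\big(\|f-\nabla w\|^2+\hs(J_w\sm K_n)\big)\le\|f-\nabla v\|^2+\mu\hs(J_v\sm K).
\end{equation}

\begin{lemma}\label{transfer}
The constant sequence $\as_n=\us$ has the transfer property with constant $1$.
\end{lemma}

\begin{proof}
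By truncation we may assume that $v$ is bounded. We may also assume that the $\limsup$ in \eqref{tp} is a limit, so that we are free to extract subsequences.

Consider one of the sequences $u_n\leadsto u$, with the partition $(P_j)$ and the constants $a_n^j$ of \eqref{arrow}. We may suppose that each difference $a_n^i-a_n^j$, $i\neq j$, tends either to $+\infty$ or to $-\infty$. For $M\in\mathbb N$ let $T_M$ be the truncation at the levels $\pm M$, and set
\begin{equation}\label{trunc}
w_n^{j,M}:=T_M(u_n-a_n^j)-T_M(-a_n^j).
\end{equation}
These functions belong to $\us$, are bounded by $2M$, and satisfy $|\nabla w_n^{j,M}|\le|\nabla u_n|$ and $J_{w_n^{j,M}}\subseteq J_{u_n}$. They converge in $L^1$ to a function $w^{j,M}\in SBV$. Up to an additive constant, $w^{j,M}$ equals $T_M(u)$ on $P_j$ and $\pm M$ on the other pieces.

At $\hs$-a.e. $x\in J_u$ the traces of $u$ are finite and distinct, and some $P_j$ has density $1$ or $\frac12$ at $x$ (see \cite[Theorem 4.17]{AFP}). If $M$ exceeds the moduli of the traces, then $w^{j,M}$ has no approximate limit at $x$. Hence $J_u\subseteq\bigcup_{j,M}J_{w^{j,M}}$.

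We do this for every $i$. Given $\eta>0$, we can then select finitely many of the sequences \eqref{trunc} so that the right hand side of \eqref{flineq} is at most $\hs(J_v\sm K)+\eta$. We conclude by Theorem \ref{fl}, letting $\eta\to0$.
\end{proof}

The next proposition follows the scheme of \cite{FL}. The identification of the limit at all continuity times is taken from \cite[Lemma 4.3]{GP}.

\begin{proposition}\label{limit}
Let $(\as_n)$ have the transfer property with constant $\mu$, let $F\in\ls$, and let $\eta_n\to0$. Let $\Ga_n(t)\supseteq\Ga_0$ be increasing cracks, and let $u_n(t)\in\as_n$ with $J_{u_n(t)}\subseteq\Ga_n(t)$. Assume that $\sigma_n(t):=F(t)-\nabla u_n(t)$ is measurable in $t$, and that for all $t\in[0,1]$ and $w\in\as_n$
\begin{gather}
\|\sigma_n(t)\|^2\le\|F(t)-\nabla w\|^2+\hs(J_w\sm\Ga_n(t))+\eta_n,\label{h1}\\
\|\sigma_n(t)\|^2+\hs(\Ga_n(t)\sm\Ga_0)\le2\int_0^t\la\sigma_n,\dot F\ra\,ds+\eta_n.\label{h2}
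\end{gather}
Then there exist a subsequence and an $\eta$-evolution $\Ga$ for $F$, with $\eta=(\mu-1)\|F\|_\ls^2$, such that for all $t$
$$
\hs\res\Ga_n(t)\weakst\nu(t)\ge\hs\res\Ga(t)
$$
for suitable measures $\nu(t)$. At every continuity point $t\in]0,1[$ of $\lambda(t):=\nu(t)(\Omb)$ we have $\sigma_n(t)\to Q_{\Ga(t)}F(t)$ strongly in $H$ and
\begin{equation}\label{limen}
\|Q_{\Ga(t)}F(t)\|^2+\lambda(t)-\hs(\Ga_0)\le2\int_0^t\la Q_{\Ga(s)}F(s),\dot F(s)\ra\,ds.
\end{equation}
If $\mu=1$, then $\Ga$ is a quasi-static evolution, and $\nu(t)=\hs\res\Ga(t)$ at these points.
\end{proposition}

\begin{proof}
By \eqref{h1} with $w=0$ and by \eqref{h2}, $\|\sigma_n(t)\|$ and $\hs(\Ga_n(t))$ are uniformly bounded. Let $D\subseteq]0,1[$ be countable and dense. By Helly's theorem and Theorem \ref{compact}, we may assume that $\hs\res\Ga_n(t)\weakst\nu(t)$ for all $t$, and that $u_n(s)\leadsto u(s)$ for all $s\in D$. We set
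$$
\Ga(t):=\Ga_0\cup\bigcup_{s\in D,\,s<t}J_{u(s)}.
$$
Theorem \ref{compact} gives $\hs\res\Ga(t)\le\nu(t)$.

Fix $t$, and consider any subsequence along which $u_n(t)\leadsto\tilde u$ for some $\tilde u$. Set $K_t:=\Ga(t)\cup J_{\tilde u}$. By \eqref{h1} and \eqref{tp},
\begin{equation}\label{limmin}
\limsup_n\|\sigma_n(t)\|^2\le\|F(t)-\nabla v\|^2+\mu\hs(J_v\sm K_t)\qquad\text{for all }v\in\us.
\end{equation}
The choice $v=\tilde u$ shows that $\sigma_n(t)\to F(t)-\nabla\tilde u$ strongly. The choice of an arbitrary $v$ with $J_v\subseteq K_t$ then shows that this limit is $Q_{K_t}F(t)$. For $s\in D$ this applies to the whole sequence, with $K_s=\Ga(s)\cup J_{u(s)}$.

Let now $t\in]0,1[$ be a continuity point of $\lambda$, and let $s\in D$ with $s<t$. We use \eqref{h1} at time $s$ with $w=u_n(t)$. Since $K_s\subseteq\Ga(t)$, we get in the limit
$$
\|Q_{\Ga(t)}F(s)\|^2\le\|Q_{K_s}F(s)\|^2\le\|F(s)-\nabla\tilde u\|^2+\lambda(t)-\lambda(s).
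$$
Letting $s\nearrow t$ we find $\|Q_{\Ga(t)}F(t)\|\le\|Q_{K_t}F(t)\|$. As $\Ga(t)\subseteq K_t$, the two projections are equal. Thus $\sigma_n(t)\to Q_{\Ga(t)}F(t)$ along the whole sequence. Now \eqref{limmin} gives $[F(t)]^2_{\Ga(t)}\le\mu$, and \eqref{limen} follows from \eqref{h2} by dominated convergence.

The family $\Ga$ is left continuous and $\Ga(0)=\Ga_0$. By Lemma \ref{incr}, for all $t$ we have $[F(t)]^2_{\Ga(t)}\le\mu$, and \eqref{limen} holds with $\hs(\Ga(t))$ in place of $\lambda(t)$. If $K\supseteq\Ga(t)$ and $R:=\|(\Pi_K-\Pi_{\Ga(t)})F(t)\|^2$, then
$R-\hs(K\sm\Ga(t))\le(1-1/\mu)R\le\eta$. Hence $\Ga$ is an $\eta$-evolution.

Finally let $\mu=1$, and let $\mathcal E(t)$ be the total energy. For $s<t$, we compare $\Ga(s)$ with $\Ga(t)$ at time $s$ and obtain
$$
\mathcal E(t)-\mathcal E(s)\ge2\int_s^t\la Q_{\Ga(t)}F(\tau),\dot F(\tau)\ra\,d\tau.
$$
We sum over partitions of vanishing size, recalling that $Q_{\Ga(\cdot)}$ is strongly continuous outside a countable set. This gives the inequality $\ge$ in \eqref{balance}. So \eqref{balance} holds, and \eqref{limen} forces $\lambda(t)=\hs(\Ga(t))$.
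\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Since the operators $Q_K$ are contractions, every $\eta$-evolution for $F'$ is an $\eta'$-evolution for $F$, with
\begin{equation}\label{perturb}
\eta'=\eta+3(\|F\|_\ls+\|F'\|_\ls)\|F-F'\|_\ls.
\end{equation}
Hence Proposition \ref{limit}, with $\as_n=\us$ and $\mu=1$, applies to any sequence of $\eta_n$-evolutions for loads $F_n\to F$, if $\eta_n\to0$. In view of Theorem \ref{dense}, this shows in particular that every $F\in\ls$ has at least one evolution.

Let $F\in\gs$. Every subsequence of $(\Ga_n)$ has a further subsequence which converges, in the sense of Proposition \ref{limit}, to an evolution $\Ga'$ for $F$. Outside a countable set we have $\Ga'=\Ga$ and $\lambda=\hs(\Ga(\cdot))$. Let $t\in]0,1[$ be a continuity point of $\hs(\Ga(\cdot))$. By monotonicity, $\lambda$ is continuous at $t$ and $\Ga'(t)=\Ga(t)$. The limits at time $t$ are thus independent of the subsequence, and \eqref{conv} follows.

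For two increasing families of cracks we set
$$
d(\Ga,\Ga'):=\int_0^1\|\hs\res\Ga(t)-\hs\res\Ga'(t)\|_*\,dt.
$$
By monotonicity, $d(\Ga,\Ga')=0$ if and only if $\Ga=\Ga'$ outside a countable set. Let $\mathcal O_k$ be the set of the loads $F$ for which there is $\eta>0$ such that any two $\eta$-evolutions for $F$ have distance at most $1/k$. By \eqref{perturb}, $\mathcal O_k$ is open. Clearly $\bigcap_k\mathcal O_k\subseteq\gs$. The opposite inclusion follows from \eqref{conv} and dominated convergence. Thus $\gs$ is a $G_\delta$ set, and it is dense by Theorem \ref{dense}.
\end{proof}

\section{Regular strains and proof of Proposition \ref{regular}}\label{secreg}

We return to both cases (A) and (E). We say that $\rho\in H$ is {\it equilibrated} if $\la\rho,E\varphi\ra=0$ for all $\varphi\in C_c^\infty(\Om)$. The following lemma estimates the work of such a strain when it is supported where the crack has low density. The proof is a Whitney type truncation in the spirit of Acerbi and Fusco \cite{AF}; for related approximations of functions with small jump set see \cite{CCS}. It is important here that the exceptional set $O$ does not depend on $\Ga$ through its size.

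\begin{lemma}\label{whitney}
There exist $\theta,c,C>0$, depending only on $\Om$ and $\C$, with the following property. Let $\Ga$ be a crack, possibly empty, let $S\subseteq\R^N$ be compact, and let $\delta\in]0,1]$ be such that
\begin{equation}\label{low}
\hs(\Ga\cap B_r(y))\le\theta r^{N-1}\qquad\text{for all }y\in S,\ 0<r\le\delta.
\end{equation}
Let $\rho$ be equilibrated and vanish outside $S$. Let $u\in\us$ satisfy
$b:=\hs((J_u\sm\Ga)\cap B_\delta(S))\le c\delta^{N-1}$.
Then there is an open set $O$ such that
$$
|O|\le Cb^{\frac N{N-1}},\qquad|\la\rho,Eu\ra|\le C\|1_O\rho\|\,\|1_{B_\delta(S)}Eu\|.
$$
\end{lemma}

\begin{proof}
Let $\nu:=\hs\res((J_u\sm\Ga)\cap B_\delta(S))$, and let $O$ be the open set of the points $x$ such that $\nu(B_r(x))>\theta r^{N-1}$ for some $r>0$. By Vitali's lemma, $O$ is covered by balls with $\sum_ir_i^{N-1}\le5^{N-1}b/\theta$. This gives the estimate of $|O|$. It also gives $\dist(x,\R^N\sm O)\le\delta/8$ for all $x$, if $c$ is small in terms of $\theta$.

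Set $U:=B_{\delta/8}(S)$. For $0<s<\delta/8$ and $x\in U$ we define
$$
d(x):=\max\{s,\ \dist(x,S),\ \dist(x,\R^N\sm O)\}\le\delta/8.
$$
The function $d$ is $1$-Lipschitz. The ball $B_{d(x)}(x)$ lies in $B_\delta(S)$. It is contained in a ball of radius $2d(x)$ centered in $S$, and also in one centered outside $O$. Hence
\begin{equation}\label{good}
\hs(J_u\cap B_{d(x)}(x))\le2^N\theta\,d(x)^{N-1}.
\end{equation}

We choose a maximal family of points $x_i\in U$ such that the balls $B_{d_i/20}(x_i)$ are disjoint, where $d_i:=d(x_i)$. The family is finite, and the balls $B_{d_i/8}(x_i)$ cover $U$. The balls $B_i:=B_{d_i/2}(x_i)$ have bounded overlap, and two of them which meet have comparable radii. Let $(\varphi_i)$ be a smooth partition of unity on $U$, with $\varphi_i$ vanishing outside a compact subset of $B_i':=B_{d_i/4}(x_i)$ and $|\nabla\varphi_i|\le C/d_i$.

By Theorem \ref{korn} and \eqref{good}, there are rigid motions $a_i$ and sets $\omega_i$ such that
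\begin{equation}\label{local}
|\omega_i|\le C\theta^{\frac N{N-1}}|B_i|,\qquad\|u-a_i\|_{L^2(B_i\sm\omega_i)}\le Cd_i\|Eu\|_{L^2(B_i)}.
\end{equation}
Recall that the $L^2$ norm of an affine function on a ball is controlled by its norm on any subset which fills a fixed proportion of the ball.

If $B_i'\not\subseteq\Om$, then $B_i\sm\Om$ fills a fixed proportion of $B_i$, because $\partial\Om$ is Lipschitz. Since $u=0$ on this set, for $\theta$ small we may take $a_i=0$ in \eqref{local}, after changing the constant in the second inequality. If $B_i'$ meets $B_j'$, then $B_i\cap B_j$ fills a fixed proportion of $B_i$. So, for $\theta$ small,
$$
\|a_i-a_j\|_{L^2(B_i)}\le Cd_i\|Eu\|_{L^2(B_i\cup B_j)}.
$$
This fixes $\theta$.

Let $u_s:=\sum_i\varphi_ia_i$ on $U$. On $U\cap B_j'$ we have $Eu_s=\sum_iE(\varphi_i(a_i-a_j))$, and $E(a_i-a_j)=0$. Therefore
\begin{equation}\label{usbound}
\|Eu_s\|_{L^2(U)}\le C\|1_{B_\delta(S)}Eu\|.
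\end{equation}
If $\chi\in C_c^\infty(U)$ equals $1$ near $S$, then $\chi u_s\in C_c^\infty(\Om)$. It follows that $\la\rho,Eu_s\ra=0$.

We now let $s\to0$. Let $x\in Z:=S\sm O$ be a point of approximate continuity of $u$ and a Lebesgue point of $|Eu|^2$. Since $d(x)=s$, the balls with $\varphi_i(x)\ne0$ have radius comparable to $s$. By \eqref{local}, $a_i-u(x)$ is infinitesimal in quadratic mean on a fixed proportion of $B_i$, hence uniformly on $B_i$. Thus $u_s\to u$ a.e. in $Z$.

Let $B'\subseteq U$ be a ball with $|B'\cap Z|>0$. By \eqref{usbound} and the Korn and Poincar\'e inequalities, $u_s$ is bounded in $H^1(B')$ up to rigid motions. These motions are bounded too, because $u_s$ converges on $B'\cap Z$. Every weak limit $\tilde u$ of $u_s$ in $H^1(B')$ equals $u$ a.e. in $B'\cap Z$, and so $E\tilde u=Eu$ a.e. in this set. We deduce that $Eu_s\weak Eu$ in $L^2(Z)$. Consequently
$$
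\la\rho,Eu\ra=\la1_O\rho,Eu\ra+\lim_{s\to0}\la1_Z\rho,Eu_s\ra=\lim_{s\to0}\la1_O\rho,Eu-Eu_s\ra,
$$
and the conclusion follows from \eqref{usbound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
Fix $p>2N$ and let $q$ be the conjugate exponent. Suppose that $S$ satisfies \eqref{low} for some $\delta$, and that $\rho\in L^p$ is equilibrated and vanishes outside $S$. By Lemma \ref{whitney} and H\"older's inequality, if $K\supseteq\Ga$ and $\hs(K\sm\Ga)\le c\delta^{N-1}$, then
$$
\|\Pi_K\rho\|\le C\|\rho\|_{L^p}\hs(K\sm\Ga)^\gamma,\qquad\gamma:=\Big(\frac12-\frac1p\Big)\frac N{N-1}>\frac12.
$$
Hence $\rho$ is regular for $\Ga$.

The regular strains form a linear subspace of $V(\Ga)^\perp$. It is therefore enough to prove that every $z\in H$ which is orthogonal to all of them belongs to $V(\Ga)$.

Let $\eta>0$, and let $\Ga'\subseteq\Ga$ be compact with $\hs(\Ga\sm\Ga')<\eta$. Consider the points $y$ such that $\hs((\Ga\sm\Ga')\cap B_r(y))>\theta r^{N-1}$ for some $r>0$. By Vitali's lemma they are contained in a union $W$ of open balls with $\sum_ir_i^{N-1}\le C\eta$. In particular
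$$
\hs(\partial^*W)\le C\eta,\qquad|W|\le C\eta^{\frac N{N-1}}.
$$
For every $n$, let $W_n\supseteq\Ga'$ be a finite union of open balls which meet $\Ga'$, have radii less than $1/n$, and satisfy $\sum_ir_i^{N-1}\le C(1+\hs(\Ga))$. Then $|W_n|\to0$. The compact set $S_n:=\Omb\sm(W\cup W_n)$ has positive distance from $\Ga'$, so it satisfies \eqref{low} for some $\delta$.

By the first part of the proof, $z$ is orthogonal to every equilibrated $\rho\in L^p$ which vanishes outside $S_n$. By the Hahn--Banach theorem there is $\varphi_n\in C_c^\infty(\Om)$ with
$$
\|E\varphi_n-z\|_{L^q(S_n)}\le1/n.
$$
The functions $v_n:=1_{S_n}\varphi_n$ belong to $\us^q$. They satisfy $J_{v_n}\subseteq\partial^*W\cup\partial W_n$, and $Ev_n\to1_{\Om\sm W}z$ in $L^q$. The measures $\hs\res\partial W_n$ are bounded, and their weak$^*$ limits are concentrated on $\Ga'$. By Theorem \ref{compact} there is $v\in\us^q$ with
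$$
Ev=1_{\Om\sm W}z,\qquad J_v\subseteq\Ga'\cup\partial^*W.
$$
Since $Ev\in L^2$, we have $v\in\us$. Thus $1_{\Om\sm W}z\in V(K)$ for a crack $K\supseteq\Ga$ with $\hs(K\sm\Ga)\le C\eta$. Letting $\eta\to0$, we conclude from Lemma \ref{closure} that $z\in V(\Ga)$.
\end{proof}

\section{Oscillating loads and proof of Proposition \ref{select}}\label{secsel}

We first construct strains of size $r^{-1/2}$, oscillating at scale $r$ near a given piece of surface. A crack along that surface releases a fixed part of their energy. Any crack releases at most a multiple of its area near the surface.

\begin{lemma}\label{osc}
Every crack of positive measure contains a compact set $A$ with $\hs(A)>0$ and with the following property. There exist $c_0,C_0>0$ and, for all small $r>0$, $h_r\in H$ and $w_r\in\us$ such that
\begin{itemize}
\item[(a)] $h_r$ and $Ew_r$ are bounded in $H$ and vanish outside $B_r(A)$, so that they tend weakly to $0$ as $r\to0$;
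\item[(b)] $\hs(J_{w_r}\sm A)\to0$ and $\la h_r,Ew_r\ra\ge c_0$;
\item[(c)] for all $u\in\us$
$$
\la h_r,Eu\ra^2\le C_0\,\hs(J_u\cap B_{2r}(A))\,\|1_{B_{2r}(A)}Eu\|^2.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The crack is rectifiable and $\partial\Om$ is Lipschitz. So we can find a compact subset $A$ of positive measure which lies in a Lipschitz graph $\Sigma$, in such a way that one of the two open sides $\Sigma^+$ of $\Sigma$ is contained in $\Om$ near $A$. By Egorov's theorem we may also assume that, as $r\to0$, the sets $(\Sigma^+-x)/r$ converge in $L^1(B_1(0))$ to half-spaces $\{y\cdot\mathbf n(x)>0\}$, uniformly for $x\in A$.

Fix $\psi\in C_c^\infty(B_1(0);\M)$ and a displacement $\phi\in C_c^\infty(B_1(0))$ with
$$
\operatorname{div}\psi=0,\qquad\int_{\{y_N>0\}}\psi\cdot E\phi\,dy=1.
$$
For this it suffices that the normal component of $\psi$ does not vanish identically on $\{y_N=0\}$. Let $\zeta\in C_c^\infty(B_1(0))$ be nonzero somewhere on this plane. In case (A) we take $\psi=(\partial_N\zeta,0,\dots,0,-\partial_1\zeta)$. In case (E) we take $\psi_{11}=\partial_N^2\zeta$, $\psi_{NN}=\partial_1^2\zeta$, $\psi_{1N}=\psi_{N1}=-\partial_1\partial_N\zeta$, and the other entries equal to zero.

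Let $(x_i)$ be a maximal family of points of $A$ with mutual distances at least $4r$. Their number is comparable to $r^{1-N}$. Let $\psi_i$ and $\phi_i$ be obtained from $\psi$ and $\phi$ by a rotation which takes $e_N$ to $\mathbf n(x_i)$. We set
$$
h_r^i(x):=r^{-1/2}1_\Om(x)\,\C(x)^{-1}\psi_i\Big(\frac{x-x_i}r\Big),\qquad h_r:=\sum_ih_r^i,
$$
$$
w_r(x):=r^{1/2}1_{\Sigma^+}(x)\sum_i\phi_i\Big(\frac{x-x_i}r\Big).
$$
Property (a) follows by scaling. We have $J_{w_r}\subseteq\Sigma\cap B_r(A)$, and $\la h_r^i,Ew_r\ra=r^{N-1}(1+o(1))$ uniformly in $i$. This gives (b).

To prove (c), set $b_i:=\hs(J_u\cap B_{2r}(x_i))$. We claim that
$$
|\la h_r^i,Eu\ra|\le Cb_i^{1/2}\|1_{B_{2r}(x_i)}Eu\|.
$$
If $b_i>cr^{N-1}$, this follows from $\|h_r^i\|^2\le Cr^{N-1}$. Otherwise we apply Lemma \ref{whitney} to the equilibrated strain $h_r^i$, with $\Ga=\emptyset$, $S=\overline{B_r(x_i)}$ and $\delta=r$. In this case
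$\|1_Oh_r^i\|^2\le Cr^{-1}b_i^{N/(N-1)}\le Cb_i$, and the claim follows again. The balls $B_{2r}(x_i)$ are disjoint, so we obtain (c) by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{select}]
We write $X$, $X_m$ for $X(\Ga)$, $X_m(\Ga)$, and $\nu_K:=\hs\res(K\sm\Ga)$. Given $f\in X_m$, we set $\sigma:=Q_\Ga f$ and $\lambda:=[f]_\Ga^2>0$. By \eqref{dual}, for every $K\supseteq\Ga$ and $z\in V(K)$
\begin{equation}\label{basic}
2\la\sigma,z\ra-\|z\|^2\le\|\Pi_K\sigma\|^2\le\lambda\,\nu_K(\Omb).
\end{equation}

\smallskip
{\it Step 1: compactness of critical cracks.}
Let $K_n\supseteq\Ga$ satisfy $\|\Pi_{K_n}\sigma\|^2/\nu_{K_n}(\Omb)\to\lambda$. Since $f\in X_m$, for $n$ large we have $m<\nu_{K_n}(\Omb)\le2\|f\|^2/\lambda$. Up to a subsequence, $\nu_{K_n}\weakst\nu$ and $z_n:=\Pi_{K_n}\sigma\weak z$. By Lemma \ref{closure}, $z\in V(K)$ with $\nu_K\le\nu$. By \eqref{basic},
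$$
\lambda\nu(\Omb)=\lim_n\big(2\la\sigma,z_n\ra-\|z_n\|^2\big)\le2\la\sigma,z\ra-\|z\|^2\le\|\Pi_K\sigma\|^2\le\lambda\nu_K(\Omb).
$$
Thus $\nu=\nu_K$ and $K$ is critical. In particular critical cracks exist.

The argument applies also if $K_n$ is critical for $f_n$ and $f_n\to f$ in $X$, since $[f_n-f]_\Ga\to0$. Hence, for every $\varphi\in C(\Omb)$, the function
$$
\ell_\varphi(f):=\min\Big\{\int\varphi\,d\nu_K\,:\,K\text{ is critical for }f\Big\}
$$
is well defined and lower semicontinuous on $X_m$. A real valued lower semicontinuous function on a Baire space is continuous at every point of a residual set (see \cite{Fo}). Let $\Phi\subseteq C(\Omb)$ be countable and dense. Then the points where all the $\ell_\varphi$, $\varphi\in\Phi$, are continuous form a dense subset of $X_m$.

We claim that such a point $f$ has only one critical crack. Assume by contradiction that $K^1$ and $K^2$ are critical and $\hs(K^1\sm K^2)>0$. Let $A\subseteq K^1\sm K^2$, $h_r$ and $w_r$ be given by Lemma \ref{osc}. Notice that $\hs(A\cap\Ga)=0$ and $\nu_{K^2}(A)=0$.

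\smallskip
{\it Step 2: correction of $h_r$.}
By \eqref{dual} and Lemma \ref{closure}, there is a crack $L_r\supseteq\Ga$ which maximizes
$$
\|\Pi_Lh_r\|^2-2C_0\hs(L\sm\Ga)
$$
among all $L\supseteq\Ga$. Set $k_r:=Q_{L_r}h_r$. Maximality gives $[k_r]^2_{L_r}\le2C_0$, and so $[k_r]_\Ga^2\le2C_0$ by \eqref{mono}. Comparing with $L=\Ga$ and using Lemma \ref{osc}(c), we also get
$$
2C_0\hs(L_r\sm\Ga)\le\|\Pi_{L_r}h_r\|^2\le C_0\hs(L_r\sm\Ga)+C_0\hs(\Ga\cap B_{2r}(A)).
$$
The last term tends to $0$. Hence $\|k_r-h_r\|=\|\Pi_{L_r}h_r\|\to0$.

For $s>0$ we set $f_{s,r}:=f+sk_r$ and $\lambda_{s,r}:=[f_{s,r}]_\Ga^2$. Then $Q_\Ga f_{s,r}=\sigma+sk_r$, and $f_{s,r}\to f$ in $X$ as $s\to0$, uniformly in $r$. We fix $s$ so small that $f_{s,r}\in X_m$ for all small $r$, and we let $r\to0$.

\smallskip
{\it Step 3: a lower bound for $\lambda_{s,r}$.}
Let $K:=K^1\cup J_{w_r}$, so that $\nu_K(\Omb)\to\nu_{K^1}(\Omb)$. We use \eqref{dual} with $z=\Pi_{K^1}\sigma+s\beta Ew_r$, where $\beta>0$. Since $k_r$ and $Ew_r$ tend weakly to $0$, we obtain
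$$
\|\Pi_K(\sigma+sk_r)\|^2\ge\lambda\nu_{K^1}(\Omb)+s^2\big(2\beta c_0-\beta^2\|Ew_r\|^2\big)-o(1).
$$
Choosing $\beta$ small, we find $c_1>0$, independent of $s$, such that
\begin{equation}\label{gain}
\liminf_{r\to0}\lambda_{s,r}\ge\lambda+c_1s^2.
\end{equation}

\smallskip
{\it Step 4: the new critical cracks concentrate on $A$.}
Let $K_r$ be any critical crack for $f_{s,r}$, and let $z_r:=\Pi_{K_r}(\sigma+sk_r)$. Along a sequence $r\to0$ we have $z_r\weak z$ and $\nu_{K_r}\weakst\nu$, with $\nu(\Omb)\ge m$. By Lemma \ref{closure} and \eqref{basic}, $2\la\sigma,z\ra-\|z\|^2\le\lambda\nu(\Omb)$. Moreover
\begin{align*}
\lambda_{s,r}\nu_{K_r}(\Omb)&=2\la\sigma+sk_r,z_r\ra-\|z_r\|^2\\
&=2\la\sigma,z\ra-\|z\|^2+2s\la h_r,z_r\ra-\|z_r-z\|^2+o(1).
\end{align*}
We have $\|1_{B_{2r}(A)}z_r\|\le\|z_r-z\|+o(1)$. So Lemma \ref{osc}(c) and Young's inequality give
$$
2s\la h_r,z_r\ra-\|z_r-z\|^2\le C_0s^2\hs(K_r\cap B_{2r}(A))+o(1).
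$$
Since $A$ is compact and $\hs(A\cap\Ga)=0$, we have $\limsup_r\hs(K_r\cap B_{2r}(A))\le\nu(A)$. Combining these estimates with \eqref{gain}, we get
$$
(\lambda+c_1s^2)\nu(\Omb)\le\lambda\nu(\Omb)+C_0s^2\nu(A).
$$
Thus $\nu(A)\ge\kappa:=c_1m/C_0$, and $\kappa$ does not depend on $s$.

Since $\nu_{K^2}(A)=0$, there is $\varphi\in\Phi$ with $\varphi\ge1_A$ and $\int\varphi\,d\nu_{K^2}<\kappa/2$. Then $\ell_\varphi(f)<\kappa/2$. On the other hand, by Step 4, $\liminf_{r\to0}\ell_\varphi(f_{s,r})\ge\kappa$ for all small $s$. This contradicts the continuity of $\ell_\varphi$ at $f$.
\end{proof}

\section{Revisiting the approximation by Giacomini and Ponsiglione}\label{secfem}

We consider case (A) in the setting of \cite{GP}. Thus $\Om\subseteq\R^2$ is polygonal, and $\mathbf R_\eps$ is a regular triangulation of size $\eps$, with shape constants independent of $\eps$. The Dirichlet boundary $\partial_D\Om$ is a union of edges of each $\mathbf R_\eps$, and $\Ga_0=\partial\Om\sm\partial_D\Om$.

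Let $0<a<\frac12$. Choose on each edge $[x,y]$ of $\mathbf R_\eps$ a point $tx+(1-t)y$ with $a\le t\le1-a$, and use these points to split every triangle into four. Let $\as_{\eps,a}\subseteq\us$ be the set of the functions which are affine on each triangle of some triangulation obtained in this way. No continuity across the edges is required.

We shall use \cite[Proposition 5.1]{GP}, with zero boundary data. It provides constants $\mu(a)\ge1$, with $\mu(a)\to1$ as $a\to0$, for which the following variant of Theorem \ref{fl} holds. If $\eps_n\to0$ and $w_n^l\in\as_{\eps_n,a}$, then $v_n$ can be chosen in $\as_{\eps_n,a}$, provided that the right hand side of \eqref{flineq} is multiplied by $\mu(a)$.

\begin{lemma}\label{femtransfer}
If $\eps_n\to0$, then $(\as_{\eps_n,a})$ has the transfer property with constant $\mu(a)$.
\end{lemma}

\begin{proof}
We repeat the proof of Lemma \ref{transfer}. On each triangle of the triangulation of $u_n$, we replace the function \eqref{trunc} by its affine interpolant at the vertices. This creates no new jumps, either inside $\Om$ or on $\partial\Om$. The gradient of the interpolant is bounded by $C(a)|\nabla u_n|$. The interpolant differs from \eqref{trunc} by at most $C\eps_n|\nabla u_n|$, so it has the same limit in $L^1$. We conclude by using \cite[Proposition 5.1]{GP} in place of Theorem \ref{fl}.
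\end{proof}

Let $F_\eps\to F$ in $\ls$ as $\eps\to0$; this accounts for the discretization of the data. Given $\delta>0$, we set $t_i:=i\delta$ and $u_0:=0$. For $i\ge1$ with $t_i\le1$, let $u_i\in\as_{\eps,a}$ be any function which minimizes
$$
\|F_\eps(t_i)-\nabla v\|^2+\hs(J_v\sm\Ga_{i-1})
$$
over $v\in\as_{\eps,a}$, up to an error $\delta^2$. We then set $\Ga_i:=\Ga_{i-1}\cup J_{u_i}$. We denote by $u^\delta_{\eps,a}(t)$ and $\Ga^\delta_{\eps,a}(t)$ the functions equal to $u_i$ and $\Ga_i$ for $t_i\le t<t_{i+1}$.

\begin{theorem}\label{fem}
Let $F$ belong to the dense $G_\delta$ set $\gs$, and let $\Ga$ be its evolution, with displacement $u$. Then, for every choice of the discrete solutions,
$$
\lim_{a\to0}\ \limsup_{(\delta,\eps)\to(0,0)}\int_0^1\Big(\|\nabla u^\delta_{\eps,a}(t)-\nabla u(t)\|+\|\hs\res\Ga^\delta_{\eps,a}(t)-\hs\res\Ga(t)\|_*\Big)\,dt=0.
$$
\end{theorem}

\begin{proof}
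From the definition of $u_i$ we get, for all $w\in\as_{\eps,a}$,
$$
\|F_\eps(t_i)-\nabla u_i\|^2\le\|F_\eps(t_i)-\nabla w\|^2+\hs(J_w\sm\Ga_i)+\delta^2.
$$
In particular $\|\nabla u_i\|$ is uniformly bounded. Comparing $u_i$ with $u_{i-1}$ and summing over $i$, we also get
$$
\|F_\eps(t)-\nabla u^\delta_{\eps,a}(t)\|^2+\hs(\Ga^\delta_{\eps,a}(t)\sm\Ga_0)\le2\int_0^t\la F_\eps-\nabla u^\delta_{\eps,a},\dot F_\eps\ra\,ds+\delta.
$$
Hence \eqref{h1} and \eqref{h2} hold, with errors which vanish as $(\delta,\eps)\to(0,0)$.

Suppose that the statement is false. Then there are $\kappa>0$, $a_k\to0$ and, for each $k$, a sequence $(\delta_n,\eps_n)\to(0,0)$ along which the integral is at least $\kappa$. For fixed $k$ we apply Lemma \ref{femtransfer} and Proposition \ref{limit}. We obtain an $\eta_k$-evolution $\Ga^k$ for $F$, with $\eta_k=(\mu(a_k)-1)\|F\|^2_\ls$, and measures $\nu^k(t)\ge\hs\res\Ga^k(t)$. They satisfy \eqref{limen} for a.e. $t$, and by dominated convergence
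\begin{equation}\label{far}
\int_0^1\Big(\|Q_{\Ga^k(t)}F(t)-Q_{\Ga(t)}F(t)\|+\|\nu^k(t)-\hs\res\Ga(t)\|_*\Big)\,dt\ge\kappa.
\end{equation}

Since $\eta_k\to0$, Theorem \ref{generic} gives, for a.e. $t$,
$$
Q_{\Ga^k(t)}F(t)\to Q_{\Ga(t)}F(t),\qquad\hs\res\Ga^k(t)\weakst\hs\res\Ga(t).
$$
We pass to the limit in \eqref{limen} and use the energy balance for $\Ga$. We find that, for a.e. $t$,
$$
\limsup_k\nu^k(t)(\Omb)\le\hs(\Ga(t))=\lim_k\hs(\Ga^k(t)).
$$
The nonnegative measures $\nu^k(t)-\hs\res\Ga^k(t)$ therefore tend to zero. So the integrand in \eqref{far}, which is uniformly bounded, tends to zero for a.e. $t$. This is a contradiction.
\end{proof}

\end{document}
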